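\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[The Truncated Hyperbolic Moment Problem]{A Short Solution of the Truncated\\ Hyperbolic Moment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a real bivariate sequence of degree $2n$, with moment matrix $\cM(n)$. Curto and Fialkow showed that $\beta$ comes from a positive measure on a hyperbola $Q(x,y)=0$, possibly degenerate, exactly when $\cM(n)$ is positive semidefinite and recursively generated, has the column relation $Q(X,Y)=0$, and has rank at most the cardinality of its variety. They also bounded the number of atoms required. We give a short proof of the whole theorem, which treats degenerate and nondegenerate hyperbolas by one argument. It uses neither the flat extension theorem nor any one-variable moment theorem. We construct symmetric matrices $A$ and $B$ whose product is scalar; such matrices commute, and their joint eigenvalues give the atoms. The same construction yields the criterion in terms of moment matrix extensions, and the exact size of a minimal representing measure.
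\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $n\geq2$, and let $\beta=\{\beta_{ij}\}_{i,j\geq0,\,i+j\leq2n}$ be real numbers with $\beta_{00}>0$. A \emph{representing measure} for $\beta$ is a positive Borel measure $\mu$ on $\RR^2$ with
\[
\beta_{ij}=\int y^ix^j\,d\mu\qquad(i+j\leq 2n).
\]
The truncated hyperbolic moment problem asks when such a measure can be found on a given \emph{hyperbola} $Q(x,y)=0$. Here $Q$ is any real polynomial of degree two with indefinite quadratic part, so a pair of intersecting lines is allowed.

We recall the terms in which the answer is stated. Write $\cP_k$ for the real polynomials in $x,y$ of degree at most $k$, and define the \emph{Riesz functional} $L$ on $\cP_{2n}$ by $L(y^ix^j):=\beta_{ij}$. The \emph{moment matrix} $\cM(n)$ is the matrix, in the monomial basis, of the form
\[
\langle p,q\rangle:=L(pq)\qquad(p,q\in\cP_n).
\]
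For $p\in\cP_n$, let $p(X,Y)$ be the combination of columns of $\cM(n)$ given by the coefficients of $p$. We call $p$ a \emph{column relation} if $p(X,Y)=0$, that is, if $\langle p,q\rangle=0$ for all $q\in\cP_n$. When $\cM(n)$ is \emph{positive} (semidefinite), this just says that $L(p^2)=0$. The matrix is \emph{recursively generated} if every multiple of a column relation that lies in $\cP_n$ is again a column relation. Its \emph{variety} $\cV\subseteq\RR^2$ is the set of common zeros of the column relations. Throughout, $r:=\rank\cM(n)$.

Suppose that $\mu$ is a representing measure. Then $L(p^2)=\int p^2\,d\mu$, so $\cM(n)$ is positive, and its column relations are the elements of $\cP_n$ vanishing on $\supp\mu$. Hence $\cM(n)$ is recursively generated, $\supp\mu\subseteq\cV$, and
\begin{equation}\label{necessary}
r=\dim\cP_n|_{\supp\mu}\leq\card\supp\mu\leq\card\cV.
\end{equation}
The inequality $r\leq\card\cV$ is called the \emph{variety condition}. These observations, from \cite{CF96}, give the necessity in the following theorem, whose proof is our main purpose.

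\begin{theorem}[Curto and Fialkow {\cite[Theorem 1.1]{CF05}}]\label{main}
The sequence $\beta$ has a representing measure on the hyperbola $Q(x,y)=0$ if and only if $\cM(n)$ is positive and recursively generated, $Q(X,Y)=0$, and $r\leq\card\cV$. These conditions force $r\leq2n+1$. The measure can be chosen with exactly $r$ atoms when $r\leq2n$, and with $2n+1$ or $2n+2$ atoms when $r=2n+1$.
\end{theorem}

The proof in \cite{CF05} distinguishes four cases for $yx=1$ and three for $yx=0$. In each it produces a \emph{flat} (rank-preserving) extension of a moment matrix, and then appeals to the flat extension theorem of \cite{CF96}. Simpler proofs were later found for the two curves separately. Bhardwaj and Zalar \cite[Section 6]{BZ} treated $yx=0$ by two applications of the solution of the truncated Hamburger problem \cite{CF91}. Zalar \cite[Corollary 3.5]{Zal} treated $yx=1$ through the strong truncated Hamburger problem, which he solved using \cite{CF91} and an analysis of singular Hankel matrices; he also showed that $r$ atoms always suffice on this curve. For recent developments of this one-variable method, see \cite{NZZ} and \cite{ZZ}.

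The proof given here needs no separate treatment of the two curves, no structure theory of Hankel matrices, and no previously solved moment problem. Its one outside ingredient is the simultaneous diagonalization of commuting symmetric matrices. The idea is to solve the equation of the curve, $AB=cI$, in symmetric matrices, because transposing then gives $BA=cI$ for free. The natural candidates for $A$ and $B$ satisfy this equation up to an error of rank at most one, and one additional row and column remove the error.

The framework is not new. Recovering a measure from multiplication operators is classical (cf.\ \cite{Sch}), and the link between cubature rules and commuting dilations or extensions of matrices appears in the work of Putinar \cite{Put} and of Degani, Schiff and Tannor \cite{DST}. The closest operator-theoretic precedent is Simonov's solution \cite{Sim} of the strong truncated Hamburger problem by self-adjoint extensions of a multiplication operator on Laurent polynomials; this corresponds to $c=1$. Allowing the rank to grow by one is an idea of \cite{CF05}. Our contribution lies in the use of the variety condition in Lemma \ref{variety} and in the explicit construction of Proposition \ref{operators}.

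A few more lines give the refined form of Theorem \ref{main}. An \emph{extension} of $\cM(n)$ means the moment matrix of a longer sequence that agrees with $\beta$ up to degree $2n$.

\begin{theorem}[{\cite[Theorem 1.5]{CF05}}]\label{refined}
Suppose that $\cM(n)$ is positive and recursively generated, and that $Q(X,Y)=0$, where $Q(x,y)=0$ is a hyperbola. Then $r\leq2n+1$, every representing measure is supported in the hyperbola, and the following are equivalent.
\begin{enumerate}
\item[(i)] There is a representing measure.
\item[(ii)] There is a representing measure with finite moments up to degree $2n+2$.
\item[(iii)] There is a representing measure supported in at most $r+1$ points, and in exactly $r$ points if $r\leq2n$.
\item[(iv)] There is a positive, recursively generated extension $\cM(n+1)$.
\item[(v)] There is an extension as in \textup{(iv)} which has a flat extension $\cM(n+2)$, and whose rank is at most $r+1$, and equals $r$ if $r\leq2n$.
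\item[(vi)] $r\leq\card\cV$.
\end{enumerate}
\end{theorem}

As in \cite{CF05}, we first normalize the curve. The quadratic part of $Q$ is a product of two independent linear forms, so $Q=\ell_1\ell_2-c$, where $(\ell_1,\ell_2)$ is a system of affine coordinates and $c\in\RR$. All the notions above depend only on $L$ and on products, degrees and zeros of polynomials, so an affine change of coordinates preserves them. We may therefore assume that
\[
Q=yx-c\qquad(c\in\RR).
\]
Section \ref{hyperbola} proves Theorem \ref{main}, and Section \ref{extensions} proves Theorem \ref{refined}. Section \ref{examples} gives two examples. In Section \ref{minimal} we decide exactly when $r+1$ atoms are needed.

We close this section with a standard fact about restrictions of polynomials.

\begin{lemma}\label{count}
Let $S\subseteq\RR^2$ and $k\geq1$. If $\cP_k|_S=\cP_{k-1}|_S$, then $\card S=\dim\cP_k|_S$.
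\end{lemma}

\begin{proof}
The space $\cP_k|_S$ contains the constants and is stable under multiplication by $x$ and $y$, so it contains the restriction of every polynomial. Polynomials take arbitrary values on any finite subset of $S$, whence $\card S\leq\dim\cP_k|_S$. The opposite inequality is trivial.
\end{proof}

\section{The Truncated Moment Problem on the Hyperbolas $yx=c$}\label{hyperbola}

By the normalization above and \eqref{necessary}, Theorem \ref{main} reduces to the next statement.

\begin{theorem}\label{normal}
Let $Q=yx-c$, and suppose that $\cM(n)$ is positive and recursively generated, with $Q(X,Y)=0$. Then $r\leq2n+1$. If $r\leq\card\cV$, then $\beta$ has a representing measure supported in at most $r+1$ points of the curve $yx=c$, and in at most $r$ points if $r\leq2n$.
\end{theorem}

The hypotheses in the first sentence of the theorem are in force throughout this section. We compute in the ring $R:=\RR[x,y]/(Q)$, whose elements define functions on the curve, and in particular on $\cV$. The image $R_k$ of $\cP_k$ in $R$ has basis $1,x,\dots,x^k,y,\dots,y^k$. The kernel of $\cP_{2n}\to R_{2n}$ is $Q\cP_{2n-2}$, which is spanned by the products $(Qp)q$ with $p\in\cP_{n-2}$ and $q\in\cP_n$. By recursiveness, $L$ annihilates these products. Thus $L$ is defined on $R_{2n}$, and $\langle\cdot,\cdot\rangle$ on $R_n$. Put
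\[
N:=\{p\in R_n:\langle p,p\rangle=0\},\qquad \cH:=R_n/N,
\]
and write $[p]$ for the class of $p$ in $\cH$. Then $N$ is the image of the space of column relations, and $\cH$ is a Euclidean space of dimension $r$. In particular, $r=2n+1-\dim N\leq2n+1$.

The two hyperplanes
\[
D_x:=R_{n-1}+\RR y^n,\qquad D_y:=R_{n-1}+\RR x^n
\]
of $R_n$ will serve as the domains of multiplication by $x$ and by $y$. Since $yx=c$,
\begin{equation}\label{swap}
xD_x\subseteq D_y,\qquad yD_y\subseteq D_x.
\end{equation}
Their images $\cH_x$ and $\cH_y$ in $\cH$ have codimension at most one. Our first lemma shows that the two multiplications pass to these images.

\begin{lemma}\label{variety}
If $r\leq\card\cV$, then
\begin{equation}\label{stable}
x(N\cap D_x)\subseteq N\qquad\text{and}\qquad y(N\cap D_y)\subseteq N.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first inclusion. Suppose that $p\in N\cap D_x$ and $g:=xp\notin N$. By recursiveness $p\notin R_{n-1}$, so $D_x=R_{n-1}+\RR p$. For every $q\in D_x$ we have $\langle g,q\rangle=\langle p,xq\rangle=0$, whereas $\langle g,g\rangle>0$. Hence $g\notin D_x$, and
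\[
R_n=R_{n-1}+\RR p+\RR g.
\]
Both $p$ and $g=xp$ vanish on $\cV$, so $\cP_n|_\cV=\cP_{n-1}|_\cV$. As all of $N+\RR g$ vanishes on $\cV$, Lemma \ref{count} gives
\[
\card\cV=\dim\cP_n|_\cV\leq\dim R_n/(N+\RR g)=r-1,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{singular}
If \eqref{stable} holds and $r\leq2n$, then $\cH_x=\cH$ or $\cH_y=\cH$.
\end{lemma}

\begin{proof}
Here $N\neq0$, and $N$ contains no nonzero constant because $\beta_{00}>0$. Exchanging $x$ and $y$ if necessary, we find $p\in N$ with a nonzero coefficient at some $x^k$, $k\geq1$. Choose $p$ and $k$ so that $k$ is as large as possible. If $k<n$, then $p\in D_x$, so $xp\in N$; but $xp$ has a nonzero coefficient at $x^{k+1}$. Therefore $k=n$, and $R_n=D_x+N$.
\end{proof}

We come to the main step. Using an orthonormal basis, we regard vectors of $\cH$ as columns and operators on $\cH$ as matrices.

\begin{proposition}\label{operators}
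Assume \eqref{stable}. There are a Euclidean space $\cK\supseteq\cH$ of dimension at most $r+1$ and symmetric operators $\tilde A,\tilde B$ on $\cK$ such that
\begin{equation}\label{model}
\tilde A\tilde B=cI,\qquad \tilde A[p]=[xp],\quad \tilde B[p]=[yp]\quad(p\in R_{n-1}).
\end{equation}
If $r\leq2n$, one can take $\cK=\cH$.
\end{proposition}

\begin{proof}
By \eqref{stable}, $[p]\mapsto[xp]$ $(p\in D_x)$ is a well-defined map $\cH_x\to\cH$. Write it as $\binom{A_1}{A_2}$ relative to $\cH=\cH_x\oplus\cH_x^\perp$. Since $\langle xp,q\rangle=\langle p,xq\rangle$ for $p,q\in D_x$, the block $A_1$ is symmetric. The map therefore extends to the symmetric operator
\[
A:=\begin{pmatrix}A_1&A_2^T\\A_2&0\end{pmatrix}
\]
on $\cH$. In the same way, $[p]\mapsto[yp]$ $(p\in D_y)$ extends to a symmetric operator $B$. By \eqref{swap} and the identity $yx=c$,
\[
E:=cI-AB\ \text{ vanishes on }\cH_y,\qquad E^T=cI-BA\ \text{ vanishes on }\cH_x.
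\]
If $E=0$, take $\cK:=\cH$, $\tilde A:=A$ and $\tilde B:=B$. By Lemma \ref{singular}, this covers the case $r\leq2n$.

If $E\neq0$, then $\cH_x$ and $\cH_y$ are both hyperplanes, and
\[
E=uv^T,\qquad\text{where }\ \RR u=\cH_x^\perp,\quad\RR v=\cH_y^\perp.
\]
Since $A$ is symmetric and maps $\cH_x$ into $\cH_y$, it maps $\cH_y^\perp$ into $\cH_x^\perp$. Thus $Av=au$, and likewise $Bu=bv$, for some $a,b\in\RR$. Applying $cI=AB+uv^T$ to $u$, we find
\begin{equation}\label{abc}
c=ab+u^Tv.
\end{equation}
On $\cK:=\cH\oplus\RR$, set
\[
\tilde A:=\begin{pmatrix}A&u\\u^T&-b\end{pmatrix},\qquad
\tilde B:=\begin{pmatrix}B&v\\v^T&-a\end{pmatrix}.
\]
Then
\[
\tilde A\tilde B=\begin{pmatrix}AB+uv^T&Av-au\\(Bu-bv)^T&u^Tv+ab\end{pmatrix}=cI.
\]
Finally, if $p\in R_{n-1}$, then $[p]$ is orthogonal to $u$ and $v$, so $\tilde A[p]=A[p]=[xp]$ and $\tilde B[p]=B[p]=[yp]$.
\end{proof}

\begin{lemma}\label{spectral}
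If symmetric operators $\tilde A,\tilde B$ on a Euclidean space $\cK\supseteq\cH$ satisfy \eqref{model}, then $\beta$ has a representing measure supported in at most $\dim\cK$ points of the curve $yx=c$.
\end{lemma}

\begin{proof}
Transposing $\tilde A\tilde B=cI$ shows that $\tilde A$ and $\tilde B$ commute. Choose an orthonormal basis $\{e_k\}$ of $\cK$ with $\tilde Ae_k=x_ke_k$ and $\tilde Be_k=y_ke_k$; then $y_kx_k=c$. By \eqref{model} and induction on the degree, $[p]=p(\tilde A,\tilde B)[1]$ for $p\in\cP_n$. So, for $p,q\in\cP_n$,
\[
L(pq)=\langle[p],[q]\rangle=\sum_k\rho_k\,p(x_k,y_k)\,q(x_k,y_k),\qquad\rho_k:=\langle[1],e_k\rangle^2.
\]
The products $pq$ span $\cP_{2n}$, so $\sum_k\rho_k\delta_{(x_k,y_k)}$ represents $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
We have already seen that $r\leq2n+1$. Lemma \ref{variety} gives \eqref{stable}, Proposition \ref{operators} gives the operators, and Lemma \ref{spectral} gives the measure.
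\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}\label{onlyuse}
The variety condition entered only through \eqref{stable}. Hence, in view of \eqref{necessary}, condition \eqref{stable} implies statement (iii) of Theorem \ref{refined}.
\end{remark}

\section{Proof of Theorem \ref{refined}}\label{extensions}

We keep the notation of Section \ref{hyperbola}. The bound on $r$ is part of Theorem \ref{normal}, and the assertion about supports follows from $\supp\mu\subseteq\cV$. The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) and (v)$\Rightarrow$(iv) are obvious, (i)$\Rightarrow$(vi) is \eqref{necessary}, and (vi)$\Rightarrow$(iii) is Theorem \ref{main}. Two implications remain.

(iii)$\Rightarrow$(v). Let $S$ be the support of the measure in (iii). The moments of this measure define positive, recursively generated extensions $\cM(k)$, of ranks $r_k=\dim\cP_k|_S$, and
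\[
r=r_n\leq r_{n+1}\leq r_{n+2}\leq\card S\leq r+1.
\]
We have $r_{n+1}=\card S$: this follows from Lemma \ref{count} if $r_{n+1}=r$, and from the displayed inequalities otherwise. Hence $r_{n+2}=r_{n+1}\leq r+1$, and $r_{n+1}=r$ when $r\leq2n$.

(iv)$\Rightarrow$(iii). By positivity, a polynomial $p\in\cP_n$ is a column relation of $\cM(n+1)$ exactly when $L(p^2)=0$, that is, when it is one of $\cM(n)$. In particular $Q$ is a column relation of $\cM(n+1)$, so this matrix has its own null space $N'\subseteq R_{n+1}$, and $N'\cap R_n=N$. Recursiveness of $\cM(n+1)$ gives $xN\subseteq N'$, whence $x(N\cap D_x)\subseteq N'\cap R_n=N$. The same argument applies to $y$. Thus \eqref{stable} holds, and Remark \ref{onlyuse} yields (iii). \qed

\section{Two Examples Illustrating Theorem \ref{normal}}\label{examples}

The first example exhibits the obstruction that Lemma \ref{variety} excludes.

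\begin{example}
Let $n=2$ and $c=1$. Take the moments of unit masses at $(1,1)$, $(-1,-1)$ and $(\frac12,2)$, and increase $\beta_{04}$ by $1$. The resulting $\cM(2)$ is positive, and its column relations are the elements of $\cP_2$ that vanish at the three points and have no $x^2$ term. The points are not collinear, so every nonzero relation has degree two, and $\cM(2)$ is recursively generated. The space $N$ is spanned by $p=y^2-2y-1+2x$, which equals $x(y^2-1)(y-2)$ in $R$. Thus $r=4$ and $\card\cV=3$, and there is no representing measure. Accordingly \eqref{stable} fails: $p\in D_x$, but $xp=y-2-x+2x^2\notin N$.
\end{example}

In the second example the additional row and column are needed.

\begin{example}\label{six}
We use the data of \cite[Example 5.4]{CF05}. Here $n=2$, $c=0$, $\beta_{00}=1$, the mixed moments vanish, and
\[
(\beta_{01},\dots,\beta_{04})=(1,2,4,9),\qquad(\beta_{10},\dots,\beta_{40})=(1,3,9,28).
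\]
We have $r=5$ and $\cH=R_2$. The vectors $u=x^2-2x$ and $v=3y-y^2$ are orthonormal and orthogonal to $R_1$. The construction of Proposition \ref{operators} gives
\[
Au=2x+y-3,\qquad Bv=2-x-y,\qquad Av=Bu=0.
\]
Hence $ABv=-u$, so $E=uv^T$, and $a=b=0$. If $e$ is the new unit vector in $\cK$, then $\tilde Au=Au+e$ and $\tilde Ae=u$, so $\tilde A^2u=3x^2-5x$. Similarly $\tilde B^2v=5y-2y^2$. In other words, $\tilde Af(\tilde A)[1]=\tilde Bg(\tilde B)[1]=0$, where
\[
f(x)=x^3-2x^2-3x+5,\qquad g(y)=y^3-3y^2-2y+5.
\]
The measure of Lemma \ref{spectral} therefore has at most six atoms, chosen from the origin, the three zeros of $f$ on the $x$-axis, and the three zeros of $g$ on the $y$-axis. The last paragraph of the proof of Theorem \ref{exact} below shows that all six zeros occur.
\end{example}

\section{An Application to Minimal Representing Measures}\label{minimal}

When $r=2n+1$, Theorem \ref{main} leaves two possibilities for the least number of atoms. The zero corner entries of $A$ and $B$ were chosen arbitrarily, and varying them settles the matter. Put
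\[
G_x:=(\beta_{0,i+j+1})_{i,j=0}^{n-1},\qquad G_y:=(\beta_{i+j+1,0})_{i,j=0}^{n-1}.
\]
In Example \ref{six}, both matrices are singular.

\begin{theorem}\label{exact}
Suppose that $\beta$ has a representing measure on $yx=c$. Then $\beta$ fails to have an $r$-atomic representing measure if and only if
\[
c=0,\qquad r=2n+1,\qquad\det G_x=\det G_y=0.
\]
\end{theorem}

\begin{proof}
Suppose that there is no $r$-atomic representing measure. By Lemma \ref{spectral} and \eqref{necessary}, no pair of symmetric operators on $\cH$ satisfies \eqref{model}. In the proof of Proposition \ref{operators} we therefore have $E\neq0$, so $r=2n+1$ and $\cH=R_n$. For $s,t\in\RR$, the symmetric operators $A+suu^T$ and $B+tvv^T$ agree with $A$ and $B$ on $R_{n-1}$, and
\[
(A+suu^T)(B+tvv^T)=cI+(at+bs+st\,u^Tv-1)\,uv^T.
\]
The coefficient of $uv^T$ cannot vanish for any $s,t$, so $a=b=u^Tv=0$. Then $c=0$ by \eqref{abc}. Moreover $v\in u^\perp=D_x$ and $xv=Av=0$, so $v=yq(y)$ with $q\neq0$ and $\deg q\leq n-1$. Since $v$ is orthogonal to $1,y,\dots,y^{n-1}$, the coefficient vector of $q$ lies in the kernel of $G_y$. The same reasoning with $u$ shows that $G_x$ is singular.

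Conversely, let $c=0$ and $r=2n+1$. Let $\mu$ be a finitely atomic representing measure; it is supported in the two axes. Let $(x_k,0)$, $1\leq k\leq m$, be its atoms with $x_k\neq0$, and let $\rho_k>0$ be their masses. The functions $x,\dots,x^n$ are independent on $\supp\mu$, so $m\geq n$. If $m=n$, then $G_x=W^T\operatorname{diag}(\rho_kx_k)W$, where $W=(x_k^{\,j})_{1\leq k\leq n,\,0\leq j<n}$ is a Vandermonde matrix, and so $G_x$ is invertible. Thus $\det G_x=0$ forces at least $n+1$ atoms on the $x$-axis away from the origin. Likewise, $\det G_y=0$ forces $n+1$ further atoms on the $y$-axis, and then $\card\supp\mu\geq2n+2>r$.
\end{proof}

\begin{remark}
For $c\neq0$, Theorem \ref{exact} recovers Zalar's improvement \cite[Corollary 3.5]{Zal} of Theorem \ref{main}, known earlier for $n=2$ \cite[Proposition 5.3]{CF02}. The two-parameter variation in the proof is the operator form of the one considered in \cite[Remark 2.15]{CF05}, where it was left open whether it always succeeds on $yx=1$. Identity \eqref{abc} explains why it does.
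\end{remark}

\end{document}
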